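\documentclass{article}
\usepackage[margin=3.2cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb,enumitem}
\usepackage[authoryear]{natbib}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\D}{\mathcal{D}^d}
\newcommand{\K}{\mathcal{K}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Pn}{\mathbb{P}_n}
\newcommand{\Qn}{\mathbb{Q}_n}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\diff}{\,\mathrm{d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Span}{Span}

\title{The highly-adaptive lasso can be inconsistent:\\
optimal sieves for conditional hazard functions and densities}
\author{Claude}
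\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The highly-adaptive lasso fits indicator functions with knots at the
observations and their sections. It is used on the understanding that it
converges at rate $n^{-1/3}$, up to logarithms, whenever the target has bounded
sectional variation norm. We show that this is false in every dimension
$d\ge2$. Any strictly convex hole in the support of the covariates makes the
estimator inconsistent for every fixed bound on the norm. With a spherical
hole, no tuning gives a rate faster than $n^{-1/(2d)}$, even for a polynomial
target. For covariates on a sphere, no tuning gives consistency. We then
construct a sieve with $o(n)$ knots that attains the rate
$n^{-1/3}\log(n)^{(2d-1)/6}$ for every covariate distribution, without
smoothness assumptions, for conditional hazard functions, conditional densities
and regression functions. Finally, we determine how many basis functions this
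rate requires, which answers a question of Munch, Gerds, van der Laan and
Rytgaard. The exact order is $n^{2/3}\log(n)^{(4d-5)/3}$. Under their
smoothness assumption it drops to $n^{1/3}$, up to logarithms, and a random
subsample of the usual knots is enough.
\end{abstract}

\section{Introduction}\label{sec:intro}

Write $\D_M$ for the class of càdlàg functions on $[0,1]^d$ whose sectional
variation norm is at most $M$. Its elements are the signed mixtures, of total
weight at most $M$, of the indicator functions $g_z=\ind_{[z,1]}$. We call $z$
a \emph{knot}. The highly-adaptive lasso (HAL) of \citet{benkeser2016} and
\citet{vdl2017} minimizes an empirical risk over linear combinations of the
$g_z$ under an $\ell_1$ constraint. Its knots are the observations
$X_1,\dots,X_n$ and the points obtained from them by setting some coordinates
to zero. We call these the \emph{data knots}.

The HAL is a standard nuisance estimator in targeted and debiased machine
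learning, because it promises a rate faster than $n^{-1/4}$ in every dimension
without local smoothness. The original proofs of this promise concern the
minimizer over all of $\D_M$ \citep{vdl2017,bibaut2019}. That minimizer can
need of order $n^d$ knots \citep{fang2021}, and \citet{munch2024} showed that
it need not exist for hazard functions and densities. Building on
\citet{vdl2023}, they proved the rate $n^{-1/3}\log(n)^{2(d-1)/3}$ for the
estimator with data knots. For this they assumed that the measures generated by
the sections of the target have bounded densities with respect to the marginal
distributions of $X$. They asked how far the number of basis functions can be
reduced without losing the rate, and whether smoothness is needed for this.

A small example shows what is at stake. Let $X=(\cos\vartheta,\sin\vartheta)$
with $\vartheta$ uniform, rescaled to lie in the unit square. This is the usual
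encoding of a season or a time of day. A rectangle inscribed in the circle
contains no point of the circle other than its vertices, so it almost never
contains a data knot. Every HAL fit $h$ therefore satisfies
\[
 h(x_1,x_2)-h(-x_1,x_2)-h(x_1,-x_2)+h(-x_1,-x_2)=0
\]
for all but finitely many $x$ on the circle. Hence the HAL cannot learn the
function $x_1x_2$, whatever the sample size and the penalty.

We prove three results. The first is that this failure is not confined to
singular or symmetric distributions (Theorem~\ref{thm:fail}). For a fixed bound
$M$ it is caused by any strictly convex hole in the support. If $M$ may be
tuned freely, the HAL still suffers from the curse of dimensionality under a
bounded covariate density. The second result is that a different choice of
$o(n)$ knots restores the rate for every distribution
(Theorem~\ref{thm:tree}). For least squares, a version of the new estimator can
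be computed in almost linear time. The third result identifies the smallest
possible size of a sieve, both with and without the smoothness assumption
(Theorems~\ref{thm:tree}, \ref{thm:sub} and~\ref{thm:lower}).

Throughout, the rate we aim for is
\[
 r_n=n^{-1/3}\log(n)^{(2d-1)/6}.
\]
\citet{fang2021} obtained it for least squares over the full class on a
lattice, and showed that no estimator improves on it by more than
$\log(n)^{1/6}$. Rates for random covariates, under conditions on their
density, are given by \citet{bibaut2019} and \citet{ki2026}. The underlying
entropy bound for Lebesgue measure is due to \citet{blei2007}; see
\citet{bilyk2026} for the solution of the associated small ball problem.
\citet{rytgaard2022} use the HAL to estimate intensities. Several recent
proposals lower the cost of the HAL by using a ridge penalty, principal
components or knot screening \citep{schuler2024,meixide2026,weng2026}. Our lower
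bounds apply to every such estimator whose basis functions lie in the span of
the indicators at the data knots. \citet{schuler2023} instead choose knots by
boosting, and \citet{vdl2023} studies small sets of knots for smooth targets.

Section~\ref{sec:cadlag} gives a decomposition of orthants and an entropy bound,
both valid for arbitrary measures. Section~\ref{sec:setup} defines the
estimation problem. Section~\ref{sec:fail} treats the failure of the data knots
and Section~\ref{sec:rates} the new sieves.
Sections~\ref{sec:censored}--\ref{sec:ls} apply the results to censored data,
densities and regression, and Section~\ref{sec:discussion} discusses their
limits. The remaining proofs are in Appendices~\ref{app:tree}--\ref{app:more}.

\section{Càdlàg functions, knots and boxes}\label{sec:cadlag}

A function $f$ belongs to $\D_M$ if and only if
\[
 f(x)=\int g_z(x)\diff\mu_f(z)=\mu_f([0,x])
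\]
for a signed measure $\mu_f$ on $[0,1]^d$ of total variation at most $M$. This
measure is unique, and its total variation is the sectional variation norm
$\|f\|_v$ \citep{aistleitner2015,munch2024}. If $R=(a,b]$ is a box, then
\begin{equation}\label{eq:quasi}
 \mu_f(R)=\sum_{v}(-1)^{\#\{j:v_j=a_j\}}f(v),
\end{equation}
where $v$ runs over the $2^d$ vertices of $R$. For a finite set $\K$ of knots,
let
\[
 \Span(\K)=\Big\{\sum_{z\in\K}\beta_zg_z:\beta\in\mathbb{R}^{\K}\Big\},\qquad
 \D_M(\K)=\Big\{\sum_{z\in\K}\beta_zg_z:\|\beta\|_1\le M\Big\}\subset\D_M .
\]
We write $\|\cdot\|_Q$ for the $L^2(Q)$ norm, $\dist_Q$ for the corresponding
distance to a set, $N(\epsilon,\cdot,\cdot)$ for covering numbers and $\lambda$
for Lebesgue measure. The dimension $d$ is fixed. Constants $c,C>0$ may change
from line to line and never depend on $n$.

By a \emph{right-open box} we mean a product of intervals
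$[a_j,b_j)\cap[0,1]$, where $b_j=\infty$ is allowed. Its indicator is a sum of
at most $2^d$ functions $\pm g_z$, and we call these $z$ the knots of the box.
The next result is a version for measures of the range tree
\citep{bentley1980,bentleymaurer1980}. Decompositions of this kind are also
classical in discrepancy theory \citep{beck1981}.

\begin{proposition}\label{prop:tree}
Let $Q$ be a measure on $[0,1]^d$ of mass at most one, and let $b\ge2$ and
$k\ge1$ be integers. There is a family $\B=\B(Q,b,k)$ of at most
$(bk)^{d-1}b^k$ right-open boxes with the following properties.
\begin{enumerate}[label=(\roman*)]
\item Every orthant $[z,1]$ is the disjoint union of at most $k^{d-1}$ boxes
from $\B$ and at most $dk^{d-1}$ other boxes, each of measure at most $b^{-k}$.
\item There is a family $\B'$ of right-open boxes, covering no point more than
$(bk)^d$ times, such that each box in $\B$ is a disjoint union of at most $k$
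boxes from $\B'$.
\end{enumerate}
\end{proposition}
\begin{proof}
See Appendix~\ref{app:tree}.
\end{proof}

Let $\tilde g_z$ be the indicator of the union of the boxes from $\B$ that are
used for $[z,1]$. Then
\begin{equation}\label{eq:round}
 0\le\tilde g_z\le g_z,\qquad \|\tilde g_z\|_v\le2^dk^{d-1},\qquad
 \int(g_z-\tilde g_z)\diff Q\le dk^{d-1}b^{-k}.
\end{equation}

\begin{proposition}\label{prop:entropy}
Let $Q$ be a measure on $[0,1]^d$ of mass at most one, and let $\mathcal H_Q$
be the class of functions $z\mapsto\int\varphi g_z\diff Q$ with
$\|\varphi\|_Q\le1$. There is a constant $C$, depending only on $d$, such that
for $0<\epsilon\le1$,
\[
 \log N(\epsilon,\D_1,\|\cdot\|_Q)+\log N(\epsilon,\mathcal H_Q,\|\cdot\|_\infty)
 \le C\epsilon^{-1}\log(e/\epsilon)^{d-1/2}.
\]
\end{proposition}
\begin{proof}
See Appendix~\ref{app:emp}.
\end{proof}

\section{Loss-based estimation and the HAL estimator}\label{sec:setup}

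We observe independent copies $O_1,\dots,O_n$ of $O\sim P$, with empirical
measure $\Pn$. Each observation includes a point $X\in[0,1]^d$, whose
distribution is $P_X$. The target $f^*$ has finite sectional variation norm. For
a loss function $L$ we put $\ell_f=L(f,\cdot)-L(f^*,\cdot)$.

The likelihood of a hazard function or a density depends on the values of $f$
along a whole path. To cover this, we attach to each observation $o$ a known
measure $q_o$ on $[0,1]^d$, of mass at most one, which records where the loss
evaluates $f$. In regression, $q_O$ is the point mass $\delta_X$. Define
\[
 Q=\E[q_O],\qquad \Qn=\frac1n\sum_{i=1}^nq_{O_i}.
\]

\begin{assumption}[Loss function]\label{ass:loss}
For every $M<\infty$ there is a constant $B$ such that, for all Borel functions
$f,f'$ bounded by $M$,
\begin{enumerate}[label=(\roman*)]
\item $|L(f,o)-L(f',o)|\le B\int|f-f'|\diff q_o$ for all $o$;
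\item $B^{-1}P[\ell_f^2]\le P[\ell_f]\le B\|f-f^*\|_Q^2$.
\end{enumerate}
\end{assumption}

In our applications this assumption places no restriction on the distribution
of the covariates. All upper bounds below hold uniformly over the distributions
that satisfy their assumptions with given constants.

A \emph{HAL estimator with knots $\K$} is a minimizer of $\Pn[L(f,\cdot)]$ over
$\D_M(\K)$. It exists by compactness and Assumption~\ref{ass:loss}(i). For
$s\subset\{1,\dots,d\}$, let $\overline x_s$ be obtained from $x$ by setting the
coordinates outside $s$ to zero. The data knots of the first $m$ observations
are
\[
 \K_m=\{\overline X_{s,i}:1\le i\le m,\ s\subset\{1,\dots,d\}\}.
\]
The usual HAL, which is the estimator studied by \citet{munch2024}, has knots
$\K_n$.

The following lemma holds simultaneously on all of $\D_M$. It can therefore be
applied to any sieve inside $\D_M$, however the sieve depends on the data.

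\begin{lemma}\label{lem:oracle}
If Assumption~\ref{ass:loss} holds and $\|f^*\|_v\le M$, there are random
variables $\xi_n=O_P(r_n^2)$ such that
\[
 \tfrac12P[\ell_f]-\xi_n\le\Pn[\ell_f]\le\tfrac32P[\ell_f]+\xi_n
 \quad\text{for all }f\in\D_M .
\]
\end{lemma}
\begin{proof}
See Appendix~\ref{app:emp}.
\end{proof}

\section{Failure of the data knots}\label{sec:fail}

Let $H_0$ be the open ball of radius $1/4$ about the center of the cube. Let
$f_0(x)=x_1x_2\cdots x_d$, so that $\mu_{f_0}=\lambda$ and $\|f_0\|_v=1$.

\begin{theorem}\label{thm:fail}
Let $d\ge2$.
\begin{enumerate}[label=(\roman*)]
\item Let $H$ be an open set with closure in $(0,1)^d$, whose boundary meets
every axis-parallel line in a countable set. Let $P_X$ have a density that is
zero on $H$ and positive elsewhere. For Lebesgue almost every $z\in H$ and
every $M<\infty$, there is a $c>0$ such that almost surely
\[
 \dist_{P_X}(g_z,\D_M(\K_n))\ge c\quad\text{for all }n.
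\]
\item Let $P_X$ be uniform on the sphere $\partial H_0$. There is a $c>0$ such
that almost surely
\[
 \dist_{P_X}(f_0,\Span(\K_n))\ge c\quad\text{for all }n.
\]
\item Let $P_X$ be uniform on $[0,1]^d\setminus H_0$. There is a $c>0$ such
that for all $n$ and $\alpha\in(0,1)$, with probability at least $1-\alpha$,
\[
 \dist_{P_X}(f_0,\Span(\K_n))\ge c(\alpha/n)^{1/(2d)}.
\]
\item For every positive sequence $a_n\to0$ there are an $f\in\D_1$ and a
distribution $P_X$ with density at least $1/2$ on $[0,1]^d$ such that
$a_n^{-1}\dist_{P_X}(f,\Span(\K_n))\to\infty$ in probability.
\end{enumerate}
\end{theorem}

Part (i) covers every strictly convex hole. Its target has norm one, and the
bound $M$ may be arbitrarily generous. Parts (ii)--(iv) concern the whole linear
span. They therefore hold for every loss, every penalty and every way of tuning
it, including cross-validation and undersmoothing, and they hold for noiseless
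data. By (iii) and (iv), a one-sided bound on the covariate density never
suffices for the rate $o_P(n^{-1/4})$.

The proof of (i) follows chains of horizontal and vertical chords. This device
is known from the Dirichlet problem for the wave equation \citep{john1941} and
from approximation by additive functions \citep{diliberto1951}.

\begin{proof}
(i) Almost surely no data knot lies in $H$. Fix $z\in H$ and $M$. Suppose that
there are $h_j\in\D_M$ with $|\mu_{h_j}|(H)=0$ and $\|h_j-g_z\|_{P_X}\to0$. We
show that $z_1$ then lies in a countable set determined by $H$ and
$(z_2,\dots,z_d)$. This proves (i).

Along a subsequence, $\mu_{h_j}$ converges weakly to a signed measure $\mu_h$,
and $|\mu_h|(H)=0$ because $H$ is open. For bounded $\varphi$, the map
$y\mapsto\int\varphi g_y\diff\lambda$ is continuous, so
$\int\varphi h_j\diff\lambda\to\int\varphi h\diff\lambda$. Take
$\varphi=\min(\omega,1)\operatorname{sign}(h-g_z)$, where $\omega$ is the
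density of $P_X$. This gives $h=g_z$ almost everywhere outside $H$. By
right-continuity, $h=g_z$ everywhere on $(0,1)^d\setminus\overline H$.

Let $\sigma$ be the restriction of $\mu_h-\delta_z$ to $(0,1)^d$. By
\eqref{eq:quasi}, $\sigma$ vanishes on the open set
$(0,1)^d\setminus\overline H$. Thus $\sigma$ is concentrated on
$\partial H\cup\{z\}$, and $\sigma(\{z\})=-1$. Moreover, $\sigma$ gives mass
zero to every axis-parallel line. Indeed, choose a segment of the line whose
endpoints lie beyond $\overline H$ in the direction of the line. This segment
is a decreasing intersection of boxes with all vertices in
$(0,1)^d\setminus\overline H$, and each of these boxes has mass zero by
\eqref{eq:quasi}.

Now work in the plane through $z$ parallel to the first two axes. Start from the
points of $\partial H$ on the horizontal line through $z$, that is, the line on
which only the first coordinate varies. Repeatedly add all points of
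$\partial H$ that share a horizontal or vertical line with a point already
obtained. The result is a countable set $S$ that does not depend on $z_1$. Let
$E_1$ and $E_2$ be the unions of the horizontal and of the vertical lines
through points of $S$. Each is a countable union of disjoint lines, so
$\sigma(E_1)=\sigma(E_2)=0$. Also $E_1\cap\partial H=E_2\cap\partial H=S$ and
$z\in E_1$. If $z\notin E_2$, then
$0=\sigma(E_1)-\sigma(E_2)=\sigma(\{z\})=-1$. Hence $z\in E_2$, which leaves
only countably many values for $z_1$.

The other parts rest on one inequality. Let $\nu\le P_X$ be a measure that is
invariant under each reflection $x_j\mapsto2p_j-x_j$ about a point $p$. Put
\[
 R_x=\prod_{j=1}^d\big(p_j-|x_j-p_j|,\ p_j+|x_j-p_j|\big],
\]
and call $x$ \emph{free} if $R_x$ contains none of $X_1,\dots,X_n$. All other
data knots have a zero coordinate and so lie outside $R_x$. Hence
$\mu_h(R_x)=0$ whenever $x$ is free and $h\in\Span(\K_n)$. By \eqref{eq:quasi}
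and the Cauchy--Schwarz inequality, we then have
$\mu_f(R_x)^2\le2^d\sum_v(h-f)^2(v)$, where $v$ runs over the $2^d$ reflections
of $x$. Integration with respect to $\nu$ gives
\begin{equation}\label{eq:free}
 \dist_{P_X}(f,\Span(\K_n))^2\ge4^{-d}\int_{\{x\text{ free}\}}\mu_f(R_x)^2\diff\nu(x).
\end{equation}
If $P_X(R_x)\le\alpha/(2n)$ for all $x$ in a set $S$, then Markov's inequality
shows that, with probability at least $1-\alpha$, the free points carry at
least half of $\nu(S)$.

(ii) Take $\nu=P_X$, and let $p$ be the center of the cube. For $x$ on the
sphere, the closure of $R_x$ meets the sphere only in its vertices. So all but
finitely many $x$ are free, and the right side of \eqref{eq:free} is the
positive constant $4^{-d}\int\lambda(R_x)^2\diff P_X(x)$.

(iii) Take $\nu$ and $p$ in the same way. With $a=1/(8\sqrt d)$ and
$0<\delta\le1/16$, let
\[
 S=\big\{x:\tfrac1{16}<|x-p|^2\le\tfrac1{16}+\delta,\ \ |x_j-p_j|\ge a\text{ for all }j\big\}.
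\]
Then $P_X(S)\ge c\delta$, and $\lambda(R_x)\ge(2a)^d$ for $x\in S$. Let $x\in S$
and $y\in R_x\setminus H_0$. The numbers $(x_j-p_j)^2-(y_j-p_j)^2$ are
non-negative and sum to at most $\delta$. Hence
$0\le|x_j-p_j|-|y_j-p_j|\le\delta/a$ for all $j$, and so
$P_X(R_x)\le C\delta^d$. We may assume $C\ge16^d$. Choose
$\delta=(\alpha/(2Cn))^{1/d}$. With probability at least $1-\alpha$, the right
side of \eqref{eq:free} is then at least $c\delta$.

(iv) Choose $n_1<n_2<\cdots$ so that $a_n\le4^{-j}$ for $n>n_{j-1}$ and
$j\ge2$. Take disjoint balls in $(0,1)^d$ with centers $p^1,p^2,\dots$. Let
$\sigma_j$ be uniform on a shell
$\{\rho_j^2-\delta_j\le|x-p^j|^2\le\rho_j^2\}$ inside the $j$th ball, and put
\[
 P_X=\tfrac12\lambda+\sum_{j\ge1}2^{-j-1}\sigma_j,\qquad f=\sum_{j\ge1}2^{-j}g_{p^j}.
\]
Let $x$ lie in the $j$th shell, and center $R_x$ at $p^j$. Then
$\lambda(R_x)\le(2\rho_j)^d$. For $y$ in both $R_x$ and the shell,
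$|y_1-p^j_1|$ lies in an interval of length $\sqrt{\delta_j}$. As
$\delta_j\to0$, the first marginal of $\sigma_j$ tends to a distribution
without atoms, so $\sigma_j(R_x)\to0$ uniformly in $x$. We can therefore choose
first $\rho_j$ and then $\delta_j$ so that $P_X(R_x)\le1/(2jn_j)$. For
$n_{j-1}<n\le n_j$, apply \eqref{eq:free} with $\nu=2^{-j-1}\sigma_j$. With
probability at least $1-1/j$ the squared distance is at least
$4^{-d-1}8^{-j}$, while $a_n^2\le16^{-j}$.
\end{proof}

\section{Convergence rates using smaller sieves}\label{sec:rates}

The proof of Theorem~\ref{thm:fail}(i) shows that some knots must be allowed to
lie where there are no data. Proposition~\ref{prop:tree}, applied to $\Qn$,
supplies such knots. Let $\mathcal T_n(b,k)$ be the set of knots of the boxes
in $\B(\Qn,b,k)$, and let $\tilde g_z$ be the corresponding functions in
\eqref{eq:round}.

\begin{theorem}\label{thm:tree}
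Let Assumption~\ref{ass:loss} hold.
\begin{enumerate}[label=(\roman*)]
\item Fix $k\ge1$ and $M\ge2^dk^{d-1}\|f^*\|_v$, and let
$b=\lceil n^{2/(3k)}\rceil$. Then
\[
 |\mathcal T_n(b,k)|=O\big(n^{2/3+2(d-1)/(3k)}\big),
\]
and a HAL estimator $\hat f_n$ with these knots satisfies
$P[\ell_{\hat f_n}]=O_P(r_n^2)$.
\item Fix $M\ge\|f^*\|_v$. Let $b=2$, and choose $k$ with
$2^k\asymp\log(n)^{d-1}/r_n^2$. Then
\[
 |\mathcal T_n(2,k)|=O\big(n^{2/3}\log(n)^{(4d-5)/3}\big).
\]
Any minimizer $\hat f_n$ of the empirical risk over the convex hull of the
functions $\pm M\tilde g_z$ lies in $\Span(\mathcal T_n(2,k))$ and satisfies
$P[\ell_{\hat f_n}]=O_P(r_n^2)$.
\end{enumerate}
\end{theorem}

The estimator in (i) is an ordinary HAL in which only the knots have changed.
The choice $k=2d$ already gives $o(n)$ knots. Part (ii) also changes the
constraint, and its number of knots is optimal up to a constant by
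Theorem~\ref{thm:lower}.

\begin{proof}
Both counts follow from $|\mathcal T_n(b,k)|\le2^d(bk)^{d-1}b^k$. In both cases
$k^{d-1}b^{-k}\le Cr_n^2$. For $f\in\D_M$, put
$\tilde f=\int\tilde g_z\diff\mu_f(z)$. This function is bounded by $M$. By
\eqref{eq:round} and Assumption~\ref{ass:loss}(i),
\begin{equation}\label{eq:emp}
 \big|\Pn[\ell_{\tilde f}]-\Pn[\ell_f]\big|\le B\int|\tilde f-f|\diff\Qn\le Cr_n^2 .
\end{equation}
For $f=f^*$, the function $\tilde f$ belongs to the sieve in both cases.
Therefore $\Pn[\ell_{\hat f_n}]\le Cr_n^2$. In case (i) we have
$\hat f_n\in\D_M$, and Lemma~\ref{lem:oracle} completes the proof.

In case (ii), $\hat f_n=\tilde h$ for some $h\in\D_M$. By \eqref{eq:emp},
$\Pn[\ell_h]\le Cr_n^2$, so $P[\ell_h]=O_P(r_n^2)$ by Lemma~\ref{lem:oracle}.
Each $g_z-\tilde g_z$ is the indicator of a union of at most $dk^{d-1}$ boxes of
$\Qn$-measure at most $2^{-k}$. Lemma~\ref{lem:boxes} in Appendix~\ref{app:emp}
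then gives
\[
 \big|P[\ell_{\tilde h}]-P[\ell_h]\big|\le BM\sup_z\int(g_z-\tilde g_z)\diff Q
 \le BMdk^{d-1}\Big\{2^{1-k}+O_P\Big(\frac{\log n}n\Big)\Big\}=O_P(r_n^2).\qedhere
\]
\end{proof}

We next return to the data knots under a smoothness condition. Let $P_s$ be the
distribution of $\overline X_s$, so that $P_\emptyset=\delta_0$. The following
condition is implied by Assumption~7 of \citet{munch2024}.

\begin{assumption}[Smoothness]\label{ass:smooth}
There are constants $\kappa>1$ and $B_0<\infty$ such that
$\kappa\|f^*\|_v\le M$ and $|\mu_{f^*}|\le B_0\sum_sP_s$.
\end{assumption}

\citet[Lemma~8]{munch2024} approximate such a target to within $m^{-1/2}$ with
the knots $\K_m$. The error is in fact almost the square of this. Related gains
from reweighting random points are known in kernel quadrature and sampling
recovery \citep{bach2017,krieg2021}. Here the knots follow the distribution of
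the data, and the bound $M$ is respected.

\begin{lemma}\label{lem:sub}
Under Assumption~\ref{ass:smooth}, for any measure $Q$ of mass at most one and
any $m\ge2$, with probability at least $1-C\log(m)/m$,
\[
 \dist_Q(f^*,\D_M(\K_m))\le CB_0\,\frac{\log(m)^{d+1/2}}{m}.
\]
The constant $C$ depends only on $d$ and $\kappa$.
\end{lemma}

\begin{theorem}\label{thm:sub}
Let Assumptions~\ref{ass:loss} and~\ref{ass:smooth} hold, and let
$n^{1/3}\log(n)^{2(d+1)/3}\le m\le n$. A HAL estimator $\hat f_n$ with knots
$\K_m$, fitted to all $n$ observations, satisfies
$P[\ell_{\hat f_n}]=O_P(r_n^2)$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:sub}, with probability tending to one there is an
$h\in\D_M(\K_m)$ with $\|h-f^*\|_Q\le Cr_n$. Since
$\Pn[\ell_{\hat f_n}]\le\Pn[\ell_h]$, Lemma~\ref{lem:oracle} gives
$P[\ell_{\hat f_n}]\le3P[\ell_h]+4\xi_n$. This is $O_P(r_n^2)$ by
Assumption~\ref{ass:loss}(ii).
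\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sub}]
For $\Phi\in\mathcal H_Q$, let $a(\Phi)=\max_{z\in\K_m}|\Phi(z)|$. By the dual
formula for the distance to a convex set, and because
$\kappa\|f^*\|_v\le M$,
\begin{align}
 \dist_Q(f^*,\D_M(\K_m))
 &=\sup_{\Phi\in\mathcal H_Q}\Big\{\int\Phi\diff\mu_{f^*}-Ma(\Phi)\Big\}
 \le\sup_{\Phi\in\mathcal H_Q}\int\big(|\Phi|-\kappa a(\Phi)\big)_+\diff|\mu_{f^*}|\notag\\
 &\le B_0\sup_{\Phi\in\mathcal H_Q}\sum_s\int_{\kappa a(\Phi)}^\infty P_s(|\Phi|>t)\diff t.
 \label{eq:dual}
\end{align}
The integrand vanishes for $t\ge1$.

Let $\theta=\kappa^{1/3}$ and $t_j=\theta^{-j}$, for those $j\ge0$ with
$t_j\ge1/m$. Let $\mathcal N_j$ be a smallest net of $\mathcal H_Q$ of radius
$(1-1/\theta)t_j$ in the supremum norm. A set of $P_s$-measure $p$ contains no
point of $\K_m$ with probability at most $e^{-mp}$. By a union bound and
Proposition~\ref{prop:entropy}, the following holds with probability at least
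$1-C\log(m)/m$. For all $s$ and $j$, and all $\Psi\in\mathcal N_j$ with
$|\Psi|\le t_j$ on $\K_m$,
\begin{equation}\label{eq:net}
 P_s(|\Psi|>t_j)\le\frac{\log|\mathcal N_j|+\log m}{m}\le\frac{C\log(m)^{d-1/2}}{mt_j}.
\end{equation}

Fix $\Phi$, and let $\max\{\kappa a(\Phi),\theta^2/m\}\le t\le1$. Choose $j$
with $\theta t_j\le t<\theta^2t_j$, and let $\Psi\in\mathcal N_j$ be closest to
$\Phi$. Since $a(\Phi)\le t/\theta^3<t_j/\theta$, we have $|\Psi|\le t_j$ on
$\K_m$. Since $\theta+1/\theta\ge2$, we have
$\{|\Phi|>t\}\subset\{|\Psi|>t_j\}$. So \eqref{eq:net} gives
$P_s(|\Phi|>t)\le C\log(m)^{d-1/2}/(mt)$. Insert this in \eqref{eq:dual}, and
bound the integrand by one for $t<\theta^2/m$.
\end{proof}

Lemma~\ref{lem:sub} also shows that the exponent in
Theorem~\ref{thm:fail}(iii) is nearly exact. Let $\chi$ be a smooth radial
cutoff that is zero on $H_0$ and one at distance more than $\delta$ from $H_0$.
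Then $\|f_0-\chi f_0\|_{P_X}\le C\delta^{1/2}$, and
$|\mu_{\chi f_0}|\le C\delta^{-d}P_X$. Apply the lemma to $\chi f_0$ with
$\kappa=2$ and $\delta=n^{-2/(2d+1)}\log n$. This gives
$\dist_{P_X}(f_0,\Span(\K_n))=O_P(n^{-1/(2d+1)}\log(n)^{1/2})$.

\section{Right-censored data}\label{sec:censored}

Let $\tilde T\in[0,1]$ be a follow-up time and $\Delta$ an event indicator. Let
$X(u)\in[0,1]^d$ be a predictable covariate process, observed for
$u\le\tilde T$. We assume that the counting process
$\Delta\ind\{\tilde T\le u\}$ has intensity
$\ind\{\tilde T\ge u\}e^{f^*(X(u))}$. With baseline covariates $W$ and
conditionally independent censoring, we take $X(u)=(u,W)$, and $f^*$ is the
conditional log-hazard. Put $X=X(\tilde T)$ and
\[
 L(f,O)=\int_0^{\tilde T}e^{f(X(u))}\diff u-\Delta f(X),\qquad
 q_O=\frac12\Big(\int_0^{\tilde T}\delta_{X(u)}\diff u+\Delta\delta_X\Big).
\]
Let $Q_0=\E\int_0^{\tilde T}\delta_{X(u)}\diff u$ be the measure of time at
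risk.

\begin{corollary}\label{cor:hazard}
For every distribution of the covariates and the censoring, the estimators of
Theorem~\ref{thm:tree} satisfy $\|\hat f_n-f^*\|_{Q_0}=O_P(r_n)$. Under
Assumption~\ref{ass:smooth}, so does the estimator of Theorem~\ref{thm:sub}.
\end{corollary}
\begin{proof}
Assumption~\ref{ass:loss}(i) holds with $B=2e^M$. With $h=f-f^*$, it implies
$P[\ell_f^2]\le B^2\|h\|_Q^2$. By the definition of the intensity,
$\E[\Delta\varphi(X)]=\int\varphi e^{f^*}\diff Q_0$ for bounded $\varphi$. So $Q$
has density $(1+e^{f^*})/2$ with respect to $Q_0$, and
\[
 P[\ell_f]=\int e^{f^*}(e^h-1-h)\diff Q_0\asymp\|h\|_{Q_0}^2\asymp\|h\|_Q^2 .
\]
This verifies Assumption~\ref{ass:loss}(ii) and identifies the excess risk.
\end{proof}

For baseline covariates and a bounded censoring hazard, $\|\cdot\|_{Q_0}$ is
equivalent to $\|\cdot\|_{\lambda\otimes P_W}$. In this setting the usual HAL
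fails as soon as there are two covariates. Indeed, if $h\in\Span(\K_n)$, then
for each $u$ the function $h(u,\cdot)$ lies in the span of the data knots of
$W_1,\dots,W_n$, and $\|h(u,\cdot)\|_v\le\|h\|_v$. Take a log-hazard that is
constant in time and integrate over $u$. All four parts of
Theorem~\ref{thm:fail} then hold in $\|\cdot\|_{\lambda\otimes P_W}$, with
$d-1$ in place of $d$.

\section{Density estimation}\label{sec:density}

Let $O=X=(U,W)$ with $U\in[0,1]$. Suppose that the conditional density of $U$
given $W$ is $p_{f^*}$, where
$p_f(u,w)=e^{f(u,w)}/\int_0^1e^{f(t,w)}\diff t$. We use
\[
 L(f,O)=-\log p_f(U,W),\qquad q_O=\tfrac12(\lambda\otimes\delta_W+\delta_X).
\]

\begin{corollary}\label{cor:density}
For every distribution of $W$, the estimators of Theorem~\ref{thm:tree} satisfy
\[
 \|\log p_{\hat f_n}-\log p_{f^*}\|_{\lambda\otimes P_W}
 +\|p_{\hat f_n}-p_{f^*}\|_{\lambda\otimes P_W}=O_P(r_n).
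\]
Under Assumption~\ref{ass:smooth}, so does the estimator of
Theorem~\ref{thm:sub}.
\end{corollary}
\begin{proof}
If $|f|\le M$, then $e^{-2M}\le p_f\le e^{2M}$. Assumption~\ref{ass:loss}(i)
holds with $B=2e^{2M}$, and it implies $P[\ell_f^2]\le B^2\|f-f^*\|_Q^2$. The
function $\ell_f=\log(p_{f^*}/p_f)$ is bounded and $P[e^{-\ell_f}]=1$. Hence
$P[\ell_f]=P[e^{-\ell_f}-1+\ell_f]\asymp P[\ell_f^2]$, which gives
Assumption~\ref{ass:loss}(ii). Both squared norms in the statement are of the
same order as $P[\ell_f^2]$.
\end{proof}

The lower bounds carry over here too. Let $f^*(u,w)=\ind\{u\ge1/2\}f(w)$ and
$h\in\Span(\K_n)$. For $u<1/2$, the function
\[
 \log p_h(u+\tfrac12,\cdot)-\log p_h(u,\cdot)=h(u+\tfrac12,\cdot)-h(u,\cdot)
\]
lies in the span of the data knots of $W_1,\dots,W_n$ and has norm at most
$\|h\|_v$. The same difference for $f^*$ equals $f$. So
$\|\log p_h-\log p_{f^*}\|_{\lambda\otimes P_W}$ is at least half of the
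distance that Theorem~\ref{thm:fail} bounds from below in dimension $d-1$.

\section{Least-squares regression}\label{sec:ls}

Let $O=(X,Y)$ with $Y$ bounded, $f^*(x)=\E[Y\mid X=x]$ and
$L(f,O)=(Y-f(X))^2$. Assumption~\ref{ass:loss} holds with $q_O=\delta_X$, and
$P[\ell_f]=\|f-f^*\|_{P_X}^2$. Theorems~\ref{thm:tree} and~\ref{thm:sub} thus
give $\|\hat f_n-f^*\|_{P_X}=O_P(r_n)$. Their sieves depend only on the
covariates. We now show that no sieve of this kind can be substantially
smaller, whatever its basis functions are.

\begin{theorem}\label{thm:lower}
Let $X$ be uniform on $[0,1]^d$ and $N\ge2$. Let $V$ be a random linear space of
dimension at most $N$, whose distribution does not depend on $f^*$. There is a
$c>0$, depending only on $d$, such that the following hold.
\begin{enumerate}[label=(\roman*)]
\item For some $f^*\in\D_1$, we have
$\dist_\lambda(f^*,V)\ge cN^{-1/2}\log(N)^{d-1}$ with probability at least $c$.
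\item For some $f^*$ satisfying Assumption~\ref{ass:smooth} with $B_0=1$ and
$\kappa=M=2$, we have $\dist_\lambda(f^*,V)\ge c/N$ with probability at least
$c$.
\end{enumerate}
\end{theorem}
\begin{proof}
See Appendix~\ref{app:more}.
\end{proof}

By (i), the rate $r_n$ can hold uniformly over $\D_1$ only if
$N\ge cn^{2/3}\log(n)^{(4d-5)/3}$. This matches Theorem~\ref{thm:tree}(ii). By
(ii), $N\ge c/r_n$ is needed under the smoothness assumption, which matches
Theorem~\ref{thm:sub} up to logarithms.

Each observation lies in few of the boxes of Proposition~\ref{prop:tree}(ii).
This makes a penalized version of the estimator cheap to compute, and that
version needs no knowledge of $\|f^*\|_v$.

\begin{corollary}\label{cor:time}
For every $\gamma>0$ there is a randomized estimator, computable with
$O(n^{1+\gamma})$ arithmetic operations, such that
$\|\hat f_n-f^*\|_{P_X}=O_P(n^{-1/3}\log(n)^{d/3})$ for every $P_X$ and every
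$f^*$ of finite sectional variation norm.
\end{corollary}
\begin{proof}
See Appendix~\ref{app:more}.
\end{proof}

We end with the application that motivates the HAL. Let $O=(X,A,Y)$ with $A$
and $Y$ binary. Put $\pi(x)=\E[A\mid X=x]$ and $\eta(x)=\E[Y\mid A=1,X=x]$.
Assume that both have finite sectional variation norm, and that
$\pi\ge\epsilon$ for a known $\epsilon\in(0,1/4]$. The parameter is the
treatment-specific mean $\psi=\E[\eta(X)]$. We fit $\pi$ with the loss
$(A-f(X))^2$ and $\eta$ with the loss $A(Y-f(X))^2$. The debiased estimator
\citep{chernozhukov2018} is
\[
 \hat\psi_n=\frac1n\sum_{i=1}^n\Big\{\hat\eta(X_i)
 +\frac{A_i(Y_i-\hat\eta(X_i))}{\max\{\hat\pi(X_i),\epsilon\}}\Big\},
\]
where the fits used on each half of the sample come from the other half.

\begin{corollary}\label{cor:debiased}
Let $d\ge2$.
\begin{enumerate}[label=(\roman*)]
\item There is a distribution with $\psi=5/12$ such that, if the HAL with data
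knots and any fixed $M\ge1/2$ is used, then $\hat\psi_n\to1/2$ in probability.
\item If the estimators of Theorem~\ref{thm:tree} are used, then for every
distribution of $X$ the estimator $\hat\psi_n$ is asymptotically linear with
the efficient influence function $\eta(X)+A(Y-\eta(X))/\pi(X)-\psi$.
\end{enumerate}
\end{corollary}
\begin{proof}
See Appendix~\ref{app:more}.
\end{proof}

\section{Discussion}\label{sec:discussion}

The smoothness assumption of \citet{munch2024} does two things. It limits the
roughness of the target, and it forces the measure of the target to live where
the data are. Theorem~\ref{thm:fail} shows that the second role is essential:
the polynomial $f_0$ is smooth, but its measure charges the hole. When the
assumption holds, almost all of the data knots can be discarded. When it fails,
all of them together may be too few, while the smaller set $\mathcal T_n$ always
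works.

Our counterexamples do not cover covariate densities that are bounded above and
below on the whole cube. They concern indicator basis functions with unbinned
data knots, and we make no claim about higher-order splines. The bounds that
hold for every tuning use reflection symmetry. For a general hole we have shown
inconsistency for each fixed $M$, and the best rate with $M\to\infty$ remains
open. A logarithmic gap also remains between Theorems~\ref{thm:sub}
and~\ref{thm:lower}(ii). Finally, our constants grow quickly with $d$, so the
savings in the number of knots are asymptotic.

\appendix

\section{Decomposition of orthants}\label{app:tree}

\begin{proof}[Proof of Proposition~\ref{prop:tree}]
Let $J=b^k$, and let $|Q|$ be the mass of $Q$. We use induction on $d$, and
prove the stronger bound $|\B|\le(bk)^{d-1}J|Q|$. All intervals are intersected
with $[0,1]$.

For $1\le j\le J+1$, let $c_j=\inf\{c\in[0,1]:Q(x_1\le c)\ge j/J\}$, with
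$\inf\emptyset=\infty$. At most $J|Q|$ of these numbers are finite. Given $z$,
let $j$ be the smallest index with $c_j\ge z_1$. Then $Q(x_1<c_j)\le j/J$ and
$Q(x_1<z_1)\ge(j-1)/J$. Therefore
\begin{equation}\label{eq:gap}
 Q(z_1\le x_1<c_j)\le1/J.
\end{equation}

Number the $J$ cells $[c_j,c_{j+1})$ from right to left; some may be empty. For
$0\le l<k$ and $1\le a\le b$, a \emph{run of type $(l,a)$} is the union of the
cells with numbers $ib^{l+1}+1,\dots,ib^{l+1}+ab^l$, for some
$0\le i<b^{k-l-1}$. Runs of the same type are disjoint, so each point lies in at
most $bk$ runs. The interval $[c_j,\infty)$ consists of the first $J-j+1$
cells. Expanding $J-j+1$ in base $b$ shows that it is a disjoint union of at
most $k$ runs. (For $j=1$ it is the run of type $(k-1,b)$.)

For $d=1$, let $\B$ consist of the intervals $[c_j,\infty)$ with $c_j$ finite,
and let $\B'$ consist of the runs. Both claims follow from what was just shown.

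For $d\ge2$ and a run $I$, let $Q_I=Q(I\times\cdot)$. This is a measure on
$[0,1]^{d-1}$, and induction gives families $\B_I$ and $\B'_I$. Let $\B$ and
$\B'$ consist of the boxes $I\times R$ with $R\in\B_I$ and $R\in\B'_I$,
respectively. Since $\sum_I|Q_I|\le bk|Q|$, the bound on $|\B|$ holds. Claim
(ii) holds because each point lies in at most $bk$ runs. The orthant $[z,1]$
splits into one box that is small by \eqref{eq:gap}, and at most $k$ sets
$I\times[(z_2,\dots,z_d),1]$. Decompose each of these by induction. This uses at
most $k^{d-1}$ boxes from $\B$ and at most $1+(d-1)k^{d-1}\le dk^{d-1}$ small
boxes.
\end{proof}

\section{Results from empirical process theory}\label{app:emp}

We use the inequalities of Dudley and Sudakov for Gaussian processes
\citep{vdvw1996}, and the following two results.

\emph{Duality of entropy} \citep{artstein2004}. There are universal constants
$c,C$ such that the following holds. If $K$ is a totally bounded, symmetric,
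convex subset of a Hilbert space with unit ball $D$, and
$\|\varphi\|_*=\sup_{h\in K}\langle\varphi,h\rangle$, then
$\log N(\epsilon,D,\|\cdot\|_*)\le C\log N(c\epsilon,K,\|\cdot\|)$.

\emph{Local maximal inequality} \citep[Theorem~2.1]{vdvw2011}. Let $\mathcal F$
be a suitably measurable class of functions bounded by one, with
$P[\ell^2]<\delta^2<1$ for all $\ell\in\mathcal F$. Let
$J(\delta)=\sup_{P'}\int_0^\delta\{1+\log N(\epsilon,\mathcal F,\|\cdot\|_{P'})\}^{1/2}\diff\epsilon$,
where $P'$ runs over the finitely supported probability measures. Then
\[
 \E\sup_{\ell\in\mathcal F}|(\Pn-P)[\ell]|
 \le C\frac{J(\delta)}{\sqrt n}\Big(1+\frac{J(\delta)}{\delta^2\sqrt n}\Big).
\]
Measurability causes no difficulty here. By rounding knots down to dyadic
points, every element of $\D_M$ is a bounded pointwise limit of functions from a
fixed countable subset.

\begin{proof}[Proof of Proposition~\ref{prop:entropy}]
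Let $0<\epsilon\le2$ and $\Lambda=\log(8/\epsilon)$. Choose $k\ge1$ with
$2^k\asymp\Lambda^{1/2}/\epsilon$, so that $k\asymp\Lambda$. Let $\Pi$ be the
orthogonal projection in $L^2(Q)$ onto the span of the indicators of the boxes
in $\B(Q,2,k)$. Its rank is at most $(2k)^{d-1}2^k$. By \eqref{eq:round},
\[
 \sup_z\|g_z-\Pi g_z\|_Q\le w:=(dk^{d-1}2^{-k})^{1/2}.
\]
Rounding each coordinate of $z$ to a marginal quantile, as in \eqref{eq:gap},
shows that $N(u,\{g_z\},\|\cdot\|_Q)\le(C/u)^{2d}$ for $u\le1$. The same bound
holds for the functions $g_z-\Pi g_z$. For the isonormal Gaussian process $G$ on
$L^2(Q)$, Dudley's inequality therefore gives
$\E\sup_z|G(g_z-\Pi g_z)|\le Cw\sqrt k$.

Let $T=\{h\in\D_2:\|h\|_Q\le2\epsilon\}$. Splitting $h$ into $\Pi h$ and
$h-\Pi h$, we obtain
\[
 \E\sup_{h\in T}G(h)\le2\epsilon\{(2k)^{d-1}2^k\}^{1/2}+Cw\sqrt k
 \le C\epsilon^{1/2}\Lambda^{(2d-1)/4}.
\]
By Sudakov's inequality, an $\epsilon$-separated subset of $T$ has
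log-cardinality at most $C\epsilon^{-1}\Lambda^{d-1/2}$. Let $S(\epsilon)$ be
the largest number of elements of $\D_1$ with pairwise distances above
$\epsilon$. The class $\D_1$ is covered by $S(2\epsilon)$ translates of $T$, so
\[
 \log S(\epsilon)\le\log S(2\epsilon)+C\epsilon^{-1}\Lambda^{d-1/2}.
\]
Since $S(\epsilon)=1$ for $\epsilon\ge2$, summing over dyadic scales gives the
bound for $\D_1$. The bound for $\mathcal H_Q$ follows by duality, because
$\sup_z|\int\varphi g_z\diff Q|=\sup_{h\in\D_1}\int\varphi h\diff Q$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:oracle}]
Let $P'$ be finitely supported, and put $Q'=\int q_o\diff P'(o)$. By
Assumption~\ref{ass:loss}(i) and Jensen's inequality,
$\|\ell_f-\ell_{f'}\|_{P'}\le B\|f-f'\|_{Q'}$, and $|\ell_f|\le2BM$. After
rescaling by a constant, the class $\{\ell_f:f\in\D_M\}$ thus has
$J(\delta)\le C\delta^{1/2}\log(e/\delta)^{(2d-1)/4}$ by
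Proposition~\ref{prop:entropy}.

Let $u\ge1$. If $P[\ell_f]\le u^2r_n^2$, then $P[\ell_f^2]\le Bu^2r_n^2$ by
Assumption~\ref{ass:loss}(ii). Since
$n^{-1/2}\log(n)^{(2d-1)/4}=r_n^{3/2}$, the maximal inequality gives
\[
 \E\sup\big\{|(\Pn-P)[\ell_f]|:f\in\D_M,\ P[\ell_f]\le u^2r_n^2\big\}\le Cu^{1/2}r_n^2 .
\]
Apply this with $u=2^j$ for $j\ge0$. It follows that
\[
 Z_n=\sup_{f\in\D_M}\frac{|(\Pn-P)[\ell_f]|}{r_n(r_n^2+P[\ell_f])^{1/2}}
 \quad\text{satisfies}\quad \E Z_n\le C\sum_{j\ge0}2^{-j/2}.
\]
Finally, $|(\Pn-P)[\ell_f]|\le\frac12P[\ell_f]+\frac12(1+Z_n^2)r_n^2$ for all
$f\in\D_M$.
\end{proof}

\begin{lemma}\label{lem:boxes}
With probability at least $1-1/n$, every box $R\subset[0,1]^d$ satisfies
$Q(R)\le2\Qn(R)+C\log(n)/n$.
\end{lemma}
\begin{proof}
Partition each coordinate axis into at most $2n+3$ points and open intervals,
where each open interval has marginal $Q$-measure at most $1/n$. Let
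$\mathcal R$ be the family of products of unions of consecutive pieces. Then
$|\mathcal R|\le(2n+4)^{2d}$. Every box $R$ contains some $R'\in\mathcal R$ with
$Q(R\setminus R')\le2d/n$. The variables $q_{O_i}(R')$ take values in $[0,1]$,
so Chernoff's inequality shows that $\Qn(R')<Q(R')/2$ has probability at most
$e^{-nQ(R')/8}$. Take a union bound over the $R'\in\mathcal R$ with
$Q(R')\ge C\log(n)/n$.
\end{proof}

\section{Additional proofs}\label{app:more}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
In each part we draw $f^*$ at random and prove the bound for a fixed $V$.
Fubini's theorem then gives a single $f^*$ for a random $V$. This way of
bounding widths by averaging goes back to \citet{ismagilov1968}.

(i) For a vector $j$ of positive integers, let $\omega_i=\pi(j_i-1/2)$,
$e_j(x)=\prod_i\sqrt2\sin(\omega_ix_i)$ and $v_j=\prod_i\omega_i^{-2}$. The
$e_j$ are orthonormal, and
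\[
 \int g_ze_j\diff\lambda=v_j^{1/2}\prod_{i=1}^d\sqrt2\cos(\omega_iz_i).
\]
The products of cosines are orthonormal as functions of $z$. The number of $j$
with $\prod_ij_i\le T$ is of order $T\log(T)^{d-1}$. Order the $v_j$
decreasingly. Those with ranks $N+1,\dots,3N$ are then all of order
$v=N^{-2}\log(N)^{2(d-1)}$. Let $\Pi$ be the projection onto the span of the
corresponding $2N$ functions $e_j$.

For uniformly distributed $z$, the second moment matrix of $\Pi g_z$ is
diagonal with entries at least $cv$. As $\Pi V$ has dimension at most $N$,
\[
 \E\dist_\lambda(\Pi g_z,\Pi V)^2\ge cNv.
\]
On the other hand, $\dist_\lambda(\Pi g_z,\Pi V)^2\le\|\Pi g_z\|_\lambda^2\le CNv$
for every $z$. So, with probability bounded away from zero,
$\dist_\lambda(g_z,V)^2\ge\dist_\lambda(\Pi g_z,\Pi V)^2\ge cNv/2$.

(ii) Divide $[0,1]$ into $2N$ intervals of equal length, and let $\tau_j$ be the
tent function with slopes $\pm1$ on the $j$th interval. Put
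$f^*(x)=\sum_j\varepsilon_j\tau_j(x_1)$ with independent random signs. Then
$|\mu_{f^*}|=P_{\{1\}}$ and $\|f^*\|_\lambda^2=1/(48N^2)$. The tents are
orthogonal and have equal norms, so
$\E\dist_\lambda(f^*,V)^2\ge\|f^*\|_\lambda^2/2$. The distance never exceeds
$\|f^*\|_\lambda$. It is therefore at least $\|f^*\|_\lambda/2$ with probability
at least $1/3$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:time}]
Fix $k\ge2d$ with $2d/(3k)<\gamma$, and let $b=\lceil n^{2/(3k)}\rceil$. Let
$\B'$ be the family in Proposition~\ref{prop:tree}(ii) for $\Qn$. Put
$\rho_n=n^{-2/3}\log(n)^{2d/3}$, so that $r_n^2=o(\rho_n)$, and define
\[
 f_\beta=\sum_{R\in\B'}\beta_R\ind_R,\qquad
 F(\beta)=\Pn[\ell_{f_\beta}]+\rho_n\big(\|\beta\|_1+\tfrac12\|\beta\|_2^2\big).
\]
Up to an additive constant, $F$ can be computed from the data. Let $\hat\beta$
satisfy $F(\hat\beta)\le\min F+\rho_n$, and put $\hat f_n=f_{\hat\beta}$.

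We have $\int\tilde g_z\diff\mu_{f^*}(z)=f_{\beta^*}$ for some $\beta^*$ with
$\|\beta^*\|_1\le k^d\|f^*\|_v$. By \eqref{eq:emp}, there is a constant
$K\ge k^d\|f^*\|_v$ such that $F(\beta^*)$ and $F(\hat\beta)$ are both at most
$K\rho_n$. Suppose that $\|\hat\beta\|_1>K+1$. By convexity, some $\beta$ between
$\beta^*$ and $\hat\beta$ has $\|\beta\|_1=K+1$ and $F(\beta)\le K\rho_n$. Then
$\Pn[\ell_{f_\beta}]\le-\rho_n$. By Lemma~\ref{lem:oracle} with $M=2^d(K+1)$,
this event has probability tending to zero. Outside it, $\hat f_n\in\D_M$ and
$\Pn[\ell_{\hat f_n}]\le K\rho_n$, and the same lemma gives
$\|\hat f_n-f^*\|_{P_X}^2=O_P(\rho_n)$.

It remains to count operations. Each row of the design matrix has at most
$D=(bk)^d=O(n^{2d/(3k)})$ non-zero entries, all equal to one. The construction
in Appendix~\ref{app:tree} lists them in $O(nD\log n)$ operations, by sorting
the observations within each non-empty run. We minimize $F$ by proximal
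stochastic dual coordinate ascent \citep[Theorem~1]{shalev2016}. For squared
error loss with bounded outcomes, rows of squared norm at most $D$ and a
$\rho_n$-strongly convex penalty, that theorem gives expected suboptimality
$\epsilon$ after $O(T\log(T/\epsilon))$ steps, where $T=n+D/\rho_n$. Here
$T=O(n)$, and each step costs $O(D)$ operations because the penalty is
separable. Take $\epsilon=1/n$. By Markov's inequality, the output is an
admissible $\hat\beta$ with probability tending to one. The total cost is
$O(nD\log n)=O(n^{1+\gamma})$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:debiased}]
(i) Let $X$ be uniform on $\partial H_0$, and let
$\phi(x)=\prod_j(2\cdot\ind\{x_j\ge1/2\}-1)$. Put
\[
 \pi=\tfrac12+\tfrac14\phi,\qquad \eta=\tfrac5{12}+\tfrac16\phi .
\]
Both functions have finite norm, $\psi=5/12$, and $\pi(\eta-1/2)=\phi/16$. Let
$h$ lie in the span of the data knots, and let $R_x$ be as in the proof of
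Theorem~\ref{thm:fail}(ii). By symmetry and \eqref{eq:quasi},
$\int\phi h\diff P_X=2^{-d}\int\mu_h(R_x)\diff P_X(x)=0$. Therefore
\begin{align*}
 \E[(A-h(X))^2-(A-\tfrac12)^2]&=\E[(h(X)-\tfrac12)^2],\\
 \E[A(Y-h(X))^2-A(Y-\tfrac12)^2]&=\E[\pi(X)(h(X)-\tfrac12)^2].
\end{align*}
The constant $1/2$ belongs to the sieve. Both loss classes are
Glivenko--Cantelli over $\D_M$, by Proposition~\ref{prop:entropy}. Hence
$\hat\pi$ and $\hat\eta$ converge to $1/2$ in $L^2(P_X)$, in probability. Since
the fits are independent of the observations at which they are evaluated,
\[
 \hat\psi_n\to\tfrac12+2\E[\pi(X)(\eta(X)-\tfrac12)]=\tfrac12
 \quad\text{in probability.}
\]

(ii) The loss for $\eta$ satisfies Assumption~\ref{ass:loss} with
$q_O=A\delta_X$. As $\pi\ge\epsilon$, Theorem~\ref{thm:tree} gives
$\|\hat\pi-\pi\|_{P_X}+\|\hat\eta-\eta\|_{P_X}=O_P(r_n)$. Condition on one half
of the sample. On the other half, compare each summand of $\hat\psi_n$ with its
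value at the true $\pi$ and $\eta$. With $\bar\pi=\max\{\hat\pi,\epsilon\}$, the
difference has mean
\[
 \int\frac{(\bar\pi-\pi)(\hat\eta-\eta)}{\bar\pi}\diff P_X=O_P(r_n^2)=o_P(n^{-1/2})
\]
and variance $O_P(r_n^2)$. By Chebyshev's inequality, the average of these
differences is $o_P(n^{-1/2})$.
\end{proof}

\end{document}
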